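\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[scale=0.75]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}

\title[Irreducible symplectic varieties without a Beauville--Bogomolov form]{Irreducible symplectic varieties in characteristic two\\ without a Beauville--Bogomolov form}
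\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even dimension at least four, we construct a smooth projective irreducible symplectic variety in characteristic two that violates the Fujiki relation. These varieties are not deformation equivalent to reductions of hyperk\"ahler varieties. They are Frobenius split, and they are Calabi--Yau as well as irreducible symplectic. In characteristic three, we construct simply connected symplectic varieties that are not products of irreducible ones.
\end{abstract}

\maketitle

\section{Introduction}

The theory of complex projective symplectic manifolds rests on two results \cite{Bea83,Fuj87}. A simply connected one is a product of irreducible symplectic, or hyperk\"ahler, manifolds. An irreducible one $X$ of dimension $2n$ carries a quadratic form $q$, the Beauville--Bogomolov form, satisfying the Fujiki relation
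\begin{equation}\label{eq:fujiki}
D^{2n}=c\,q(D)^n
\end{equation}
for a constant $c$ and all $D\in H^2(X,\Q)$. The period map, the Torelli theorem and the Kuga--Satake construction are all built on $q$.

Fu and Li \cite{FL21} carried the definition over to positive characteristic: a smooth projective variety is irreducible symplectic if it is simply connected and its $2$-forms are spanned by a symplectic form. A Beauville--Bogomolov form is available when the variety has a suitable hyperk\"ahler lift; see \cite{Cha13,FL21,Yan23} and the recent work \cite{FHL26}. Frobenius splitting of symplectic varieties is studied in \cite{Zou26}. To our knowledge, it has remained open whether every irreducible symplectic variety in positive characteristic has a quadratic form satisfying \eqref{eq:fujiki}.

In this paper, we give a negative answer in every even dimension at least four. We first construct an infinite series of deformation types.

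\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $2$, and let $n\geq 2$. There is a smooth projective variety $Y_n$ over $k$, of dimension $2n$, with the following properties.
\begin{enumerate}
\item $Y_n$ is irreducible symplectic. Moreover, $h^0(\Omega^i_{Y_n})$ is $1$ for even $i\le 2n$ and $0$ for odd $i$.
\item $Y_n$ is Frobenius split, and $H^i(Y_n,\cO_{Y_n})=0$ for $0<i<2n$.
\item $Y_n$ lifts to a simply connected Calabi--Yau variety in characteristic $0$. It is not deformation equivalent to a good reduction of a hyperk\"ahler variety.
\end{enumerate}
\end{theorem}

Thus the Calabi--Yau and the irreducible symplectic varieties, which over $\C$ overlap only in dimension two, overlap in characteristic $2$ in every even dimension. This happens even among Frobenius split varieties, the setting of the decomposition theorem of Patakfalvi and Zdanowicz \cite{PZ}.

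\begin{theorem}[Proposition \ref{prop:b2} and Theorem \ref{thm:nofujiki}]\label{intro:fujiki}
We have $b_2(Y_2)=12$, and $b_2(Y_n)=11$ for $n\geq 3$. For every $n\ge 2$, no quadratic form on $\NS(Y_n)$ satisfies \eqref{eq:fujiki}.
\end{theorem}

The variety $Y_n$ is a double cover of the Hilbert scheme of $n$ points on an Enriques surface whose K3 cover is \'etale. Over $\C$ this construction is due to Oguiso and Schr\"oer \cite{OS11}, who showed that it yields Calabi--Yau manifolds; Hayashi \cite{Hay17} studied their geometry. An Enriques involution changes the sign of the $2$-form of a K3 surface, and in characteristic $2$ this sign disappears. The cover therefore becomes symplectic, while its intersection numbers remain those of the Calabi--Yau manifold.

The closest earlier work is by Srivastava \cite{Sri21}, who considered Hilbert schemes of points on supersingular Enriques surfaces. They are simply connected and symplectic, but have $h^0(\Omega^2)>1$, so they are not irreducible symplectic. They show that the complex decomposition theorem does not carry over to characteristic $2$. Replacing Enriques surfaces by bielliptic surfaces, we find that the decomposition of symplectic varieties also fails in an odd characteristic.

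\begin{theorem}[Theorem \ref{thm:three}]\label{intro:three}
Let $k$ be an algebraically closed field of characteristic $3$. For every $n\geq 2$ prime to $3$, there is a simply connected symplectic variety over $k$ of dimension $4n-2$ that is not a product of irreducible symplectic varieties.
\end{theorem}

Our examples leave two questions open. We do not know whether the Fujiki relation can fail for an irreducible symplectic variety in odd characteristic. Since $\chi(\cO_{Y_n})=2$, we also do not know whether it can fail if one adds to the definition that the ring $H^*(X,\cO_X)$ is that of a hyperk\"ahler manifold. Theorem \ref{intro:fujiki} shows that some additional hypothesis is necessary.

\section{Notation and Definitions}

\subsection{Symplectic varieties}
Throughout, $k$ is an algebraically closed field, and simply connected refers to the \'etale fundamental group. Results over $\C$ are applied to geometric generic fibres of characteristic $0$ by the Lefschetz principle.

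A $2$-form $\omega$ has divided powers $\omega^{[j]}$ in any characteristic. If locally $\omega=\sum\omega_a$ with each $\omega_a$ a product of two $1$-forms, then
\[
\omega^{[j]}=\sum_{a_1<\dots<a_j}\omega_{a_1}\wedge\dots\wedge\omega_{a_j}.
\]
In dimension $2n$, the form $\omega$ is non-degenerate exactly where its Pfaffian $\omega^{[n]}$ is non-zero.

\begin{defi}
A smooth connected projective variety $X$ over $k$ is
\begin{itemize}
\item \emph{symplectic} if it has a closed, everywhere non-degenerate $2$-form $\omega$;
\item \emph{irreducible symplectic} if moreover $X$ is simply connected and $H^0(X,\Omega^2_X)=k\omega$;
\item \emph{Calabi--Yau} if $K_X$ is trivial and $H^i(X,\cO_X)=0$ for $0<i<\dim X$.
\end{itemize}
A \emph{hyperk\"ahler variety} is an irreducible symplectic variety in characteristic $0$. \emph{Deformation equivalence} is the equivalence relation generated by being geometric fibres of a smooth proper family over a connected base, possibly of mixed characteristic.
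\end{defi}

\subsection{Hilbert schemes}\label{subsec:hilb}
Let $S$ be a smooth projective surface over $k$. The Hilbert scheme $S^{[n]}$ is smooth, connected and projective of dimension $2n$, and the relative Hilbert scheme of a smooth projective family of surfaces is smooth \cite{Fog68}.

The reduced fibres of the Hilbert--Chow morphism $S^{[n]}\to\Sym^nS$ are products of punctual Hilbert schemes. The punctual Hilbert scheme of length $m$ is paved by affine spaces, with one cell of dimension $m-r$ for each partition of $m$ into $r$ parts \cite{ES87}. In particular, it has exactly one cell of dimension $0$, and the subschemes supported at $r$ points form a subset of $S^{[n]}$ of codimension $n-r$.

Over $\C$ and for $n\geq2$, the topological fundamental group of $S^{[n]}$ is $H_1(S,\Z)$ \cite[\S6]{Bea83}.

\subsection{Frobenius and specialization}\label{subsec:frob}
Let $X$ be smooth, connected and projective over $k$, of characteristic $p>0$. We use the following standard facts; see \cite[Chapter 1]{BK05} for (b) and \cite[Expos\'e X]{SGA1} for (c).
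\begin{enumerate}
\item[(a)] By the Artin--Schreier sequence, $H^i_{\text{\'et}}(X,\F_p)\otimes k$ is the largest subspace of $H^i(X,\cO_X)$ on which Frobenius is bijective.
\item[(b)] Suppose that $K_X$ is trivial. Then $X$ is Frobenius split if and only if the Cartier operator is non-zero on $H^0(X,K_X)$, if and only if Frobenius is non-zero on $H^{\dim X}(X,\cO_X)$. In that case Frobenius is bijective on every $H^i(X,\cO_X)$.
\item[(c)] Suppose that $X$ is the special fibre of a smooth projective scheme over a complete discrete valuation ring. Then finite \'etale covers of $X$ lift uniquely, and the fundamental group of the geometric generic fibre surjects onto $\pi_1(X)$.
\end{enumerate}

\section{Symplectic double covers of Hilbert schemes}

\subsection{The symplectic form}
The next statement is due to Beauville \cite{Bea83} over $\C$; see \cite{FL21,Sri21} in positive characteristic. We include a proof that does not involve division by $2$.

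\begin{prop}\label{prop:form}
Let $S$ be a smooth projective surface over $k$ with a nowhere vanishing $2$-form $\sigma$. Then $S^{[n]}$ has a symplectic form $\omega$ whose pullback to the space of ordered $n$-tuples of distinct points is $\sigma_1+\dots+\sigma_n$, where $\sigma_i$ is the pullback of $\sigma$ from the $i$-th factor.
\end{prop}

\begin{proof}
The form $\sum\sigma_i$ descends to a symplectic form $\omega$ on the open set $U\subset S^{[n]}$ of reduced subschemes. Let $\xi$ consist of one double point and $n-2$ simple points. Choose functions $x,y$ on a neighbourhood of $\xi$ in $S$ that define an \'etale map to $\Aff^2$, and such that $x$ embeds $\xi$ in $\Aff^1$. Write $\sigma=f\,dx\wedge dy$, with $f$ a unit.

Over a neighbourhood $T$ of $[\xi]$, the algebra of the universal subscheme is $\mathcal A=\cO_T[x]/(P)$, and $y=Q(x)$ in $\mathcal A$, where
\[
P=x^n+\sum_{i<n}P_ix^i,\qquad Q=\sum_{j<n}Q_jx^j.
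\]
The \'etale map identifies the deformations of $\xi$ with those of its image in $\Aff^2$. Hence the $P_i$ and $Q_j$ are \'etale coordinates at $[\xi]$. On the universal subscheme we have
\[
P'(x)\,dx=-\sum x^i\,dP_i,\qquad dy=Q'(x)\,dx+\sum x^j\,dQ_j .
\]
Therefore, on $T\cap U$,
\[
\omega=-\sum_{i,j}\Tr\Big(\frac{f\,x^{i+j}}{P'(x)}\Big)\,dP_i\wedge dQ_j .
\]
By Euler's formula, $\Tr(g/P'(x))$ is the coefficient of $x^{n-1}$ in $g\in\mathcal A$. This functional is regular on $T$ and generates the $\mathcal A$-module dual to $\mathcal A$. As $f$ is a unit, the matrix of coefficients above is regular and invertible. So $\omega$ is regular and non-degenerate at $[\xi]$.

By Section \ref{subsec:hilb}, the remaining subschemes form a set of codimension at least $2$. Thus $\omega$ extends to a closed form on $S^{[n]}$. The section $\omega^{[n]}$ of the canonical bundle does not vanish in codimension one, so it vanishes nowhere.
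\end{proof}

\subsection{The double cover}
Until the end of Section \ref{sec:fujiki}, we assume that $k$ has characteristic $2$ and that $n\geq2$.

\begin{notation}\label{not:main}
By \cite{BM76}, there is a K3 surface $Z$ over $k$ with a fixed-point-free involution $\iota$. The quotient $S=Z/\langle\iota\rangle$ is a smooth Enriques surface. It lifts to a smooth projective scheme $\mathcal S$ over a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$ \cite{Lie15}. Let $\mathcal Z\to\mathcal S$ be the lift of $Z\to S$. Its geometric generic fibre is the K3 cover of an Enriques surface. Denote by
\begin{itemize}
\item $\widetilde G=\langle\iota\rangle^n\rtimes\mathfrak S_n$ the wreath product, acting on $\mathcal Z^n$;
\item $G\subset\widetilde G$ the subgroup of index $2$ whose elements involve an even number of copies of $\iota$;
\item $\sigma$ a generator of $H^0(Z,\Omega_Z^2)$.
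\end{itemize}
\end{notation}

\begin{lemma}\label{lem:etale}
The morphism $\mathcal Z^n/G\to\mathcal Z^n/\widetilde G=\Sym^n\mathcal S$ is an \'etale double cover, and $\mathcal Z^n/G$ has geometrically connected fibres over $R$.
\end{lemma}

\begin{proof}
For the first assertion, it suffices to show that the stabilizer in $\widetilde G$ of any geometric point $(z_1,\dots,z_n)$ lies in $G$. Since $G$ is normal, we may move the point by $\langle\iota\rangle^n$ and assume that $z_i=z_j$ whenever they have the same image in $\mathcal S$. As $\iota$ acts freely, the stabilizer then lies in $\mathfrak S_n\subset G$. The second assertion holds because $\mathcal Z^n$ has geometrically connected fibres.
\end{proof}

Symmetric powers of flat projective schemes commute with base change. We set
\[
\mathcal Y_n\coloneqq\mathcal S^{[n]}\times_{\Sym^n\mathcal S}(\mathcal Z^n/G),
\]
and denote by $Y_n$ its special fibre and by $Y_{n,\bar\eta}$ its geometric generic fibre. Being an \'etale double cover of $\mathcal S^{[n]}$, the scheme $\mathcal Y_n$ is smooth and projective over $R$. Its geometric fibres are connected, by Lemma \ref{lem:etale} and because the Hilbert--Chow morphism has connected fibres.

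Let $Z^n_\circ\subset Z^n$ be the set of $n$-tuples with distinct images in $S$. Its complement has codimension $2$, and the natural morphism
\begin{equation}\label{eq:chart}
Z^n_\circ\longrightarrow Z^n_\circ/G\subset Y_n
\end{equation}
is \'etale with dense image.

\begin{prop}\label{prop:irr}
The variety $Y_n$ is irreducible symplectic. If $\omega$ is its symplectic form, then $H^0(Y_n,\Omega^{2j})=k\,\omega^{[j]}$ for $0\le j\le n$, and $Y_n$ has no non-zero forms of odd degree.
\end{prop}

\begin{proof}
The Hilbert scheme of $n$ points on a complex Enriques surface has fundamental group $\Z/2$. Hence its connected double cover $Y_{n,\bar\eta}$ is simply connected, and so is $Y_n$ by specialization.

Since $\iota^2=1$, we have $\iota^*\sigma=\pm\sigma=\sigma$. So $\sigma$ descends to a nowhere vanishing form on $S$. Proposition \ref{prop:form} gives a symplectic form on $S^{[n]}$, and we let $\omega$ be its pullback to $Y_n$.

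Pulling back along \eqref{eq:chart} and extending across codimension $2$ gives an injection
\[
H^0(Y_n,\Omega^i)\hookrightarrow H^0(Z^n,\Omega^i)^{\mathfrak S_n}.
\]
We have $H^0(Z,\Omega^1_Z)=0$ by \cite{RS76}. By the K\"unneth formula, the global forms on $Z^n$ therefore have as a basis the products $\bigwedge_{a\in I}\sigma_a$, for $I\subset\{1,\dots,n\}$. The group $\mathfrak S_n$ permutes transitively those of a given degree. Thus the invariants vanish in odd degree, and in degree $2j$ they are spanned by
\[
\sum_{|I|=j}\ \bigwedge_{a\in I}\sigma_a=(\sigma_1+\dots+\sigma_n)^{[j]}.
\]
This is the pullback of $\omega^{[j]}$.
\end{proof}

\section{Cohomology of the structure sheaf}

The order of $G$ is even, so coherent cohomology cannot be computed by taking invariants on $Z^n$. We use Frobenius splitting to pass to \'etale cohomology with coefficients in $\F_2$. For these coefficients, $Z\to S$ behaves like the antipodal cover $\Sph^2\to\RP^2$.

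Let $\Lambda=\F_2[\Z/2]=\F_2[\varepsilon]/(\varepsilon^2)$. Let $\mathcal L$ be the direct image of $\F_2$ under $Z\to S$. It is a local system of free $\Lambda$-modules of rank one.

\begin{lemma}\label{lem:complex}
The complex $R\Gamma(S,\mathcal L)=R\Gamma(Z,\F_2)$ is quasi-isomorphic to
\[
M=[\,\Lambda\xrightarrow{\ \varepsilon\ }\Lambda\xrightarrow{\ \varepsilon\ }\Lambda\,],
\]
placed in degrees $0,1,2$. So is the cochain complex of $\Sph^2$ with the antipodal action. Moreover, $Z$ and $Y_n$ are Frobenius split.
\end{lemma}

\begin{proof}
Since $S$ is proper and $\mathcal L$ is locally free, $R\Gamma(S,\mathcal L)$ is a perfect complex of $\Lambda$-modules. Represent it by a bounded complex of finite free modules whose differentials are divisible by $\varepsilon$. Such a complex is determined by a chain of linear maps of $\F_2$-vector spaces. It is therefore a direct sum of strings $\Lambda\xrightarrow{\varepsilon}\cdots\xrightarrow{\varepsilon}\Lambda$, where a string may have a single term. The cohomology of a string has total dimension $2$ and lies at its two ends.

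By Section \ref{subsec:frob}(a), we have $H^0(Z,\F_2)=\F_2$ and $\dim H^2(Z,\F_2)\leq1$, and all other groups vanish. Hence there is exactly one string, running from degree $0$ to degree $2$. The same argument applies to $\Sph^2$.

In particular $H^2(Z,\F_2)\neq0$. By Section \ref{subsec:frob}(a) and (b), $Z$ is Frobenius split and the Cartier operator satisfies $C(\sigma)\neq0$. The volume form $\omega^{[n]}$ of $Y_n$ pulls back along \eqref{eq:chart} to $\sigma_1\wedge\dots\wedge\sigma_n$. The Cartier operator is multiplicative and commutes with \'etale pullback, so $C(\omega^{[n]})\neq0$. Thus $Y_n$ is Frobenius split.
\end{proof}

We recall Deligne's symmetric K\"unneth formula \cite[Expos\'e XVII, Th\'eor\`eme 5.5.21]{SGA4}, which allows torsion coefficients of order divisible by the characteristic. Let $\pi\colon S^n\to\Sym^nS$ be the quotient map, and set $\mathcal L^{(n)}=(\pi_*\mathcal L^{\boxtimes n})^{\mathfrak S_n}$, with tensor products over $\Lambda$. The formula states that
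\begin{equation}\label{eq:kunneth}
R\Gamma(\Sym^nS,\mathcal L^{(n)})\simeq L\Gamma^n_\Lambda\big(R\Gamma(S,\mathcal L)\big).
\end{equation}
Here $\Gamma^n_\Lambda(N)=(N^{\otimes n})^{\mathfrak S_n}$ for a free module $N$. For a complex of free modules in non-negative degrees, $L\Gamma^n_\Lambda$ is computed by applying $\Gamma_\Lambda^n$ termwise to a cosimplicial free module representing it.

\begin{prop}\label{prop:cy}
We have $H^i(Y_n,\cO_{Y_n})=0$ for $0<i<2n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:complex} and Section \ref{subsec:frob}, it suffices to show that $H^i(Y_n,\F_2)=0$ in this range.

In characteristic $2$ we have $R\Gamma_c(\Aff^d,\F_2)=0$ for $d>0$, because $\PP^d$ and $\PP^{d-1}$ both have the $\F_2$-cohomology of a point. By Section \ref{subsec:hilb}, each fibre of $Y_n\to Z^n/G$ is proper and paved by affine spaces, exactly one of which is a point. So the fibres have the $\F_2$-cohomology of a point, and proper base change gives
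\[
R\Gamma(Y_n,\F_2)\simeq R\Gamma(Z^n/G,\F_2).
\]

The sheaf $\mathcal L^{\boxtimes n}$ is the direct image of $\F_2$ from the double cover $Z^n/(G\cap\langle\iota\rangle^n)$ of $S^n$. Hence $\mathcal L^{(n)}$ is the direct image of $\F_2$ from $Z^n/G$. By \eqref{eq:kunneth} and Lemma \ref{lem:complex},
\[
R\Gamma(Y_n,\F_2)\simeq L\Gamma_\Lambda^n(M).
\]

We compute the right-hand side topologically. Choose a finite simplicial set $X_\bullet$ with a free involution that models the antipodal sphere. The cosimplicial module $\F_2^{X_\bullet}$ is termwise free over $\Lambda$ and represents $M$. The description of $\mathcal L^{(n)}$ above, applied to the finite sets $X_m$, gives
\[
\Gamma^n_\Lambda(\F_2^{X_m})=\F_2^{X_m^n/G},
\]
compatibly with the simplicial maps. So $L\Gamma^n_\Lambda(M)$ computes the cohomology of $(\Sph^2)^n/G$, which is a connected double cover of $\Sym^n\RP^2$.

Finally, there is a classical homeomorphism $\Sym^n\RP^2\simeq\RP^{2n}$. Indeed, a point of $\Sym^n\RP^2$ is an effective divisor of degree $2n$ on $\PP^1(\C)$ that is invariant under the antipodal map. These divisors form the non-empty real locus of a real structure on $\PP^{2n}(\C)$. It follows that $(\Sph^2)^n/G\simeq\Sph^{2n}$, which gives the required vanishing.
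\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:irr}. Part (2) follows from Lemma \ref{lem:complex} and Proposition \ref{prop:cy}.

We have seen that $Y_{n,\bar\eta}$ is simply connected, and it is Calabi--Yau by \cite[Theorem 3.1]{OS11}. The Euler characteristic of the structure sheaf is a deformation invariant. It equals $2$ for $Y_n$, and $n+1>2$ for a hyperk\"ahler variety of dimension $2n$. This proves (3).
\end{proof}

\section{Second Betti number and the Fujiki relation}\label{sec:fujiki}

Betti numbers and intersection numbers are constant in the family $\mathcal Y_n$. In the proofs of this section we may therefore take $S$, $Z$ and $Y_n$ to be complex varieties.

\subsection{Second Betti number}
We count exceptional divisors by conjugacy classes, as is done for terminalizations of symplectic quotients in \cite{BGMM,Maz26}; see also \cite{Hay17} for the complex manifolds considered here.

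\begin{prop}\label{prop:b2}
We have $b_2(Y_2)=12$, and $b_2(Y_n)=11$ for $n\geq3$.
\end{prop}

\begin{proof}
The variety $Z^n/G$ is $\Q$-factorial with rational singularities. So $b_2(Y_n)$ is the sum of $\dim H^2(Z^n,\Q)^G$ and the number of exceptional divisors of $Y_n\to Z^n/G$. The first term is $\dim H^2(Z,\Q)^\iota=10$.

The elements of $G$ with a fixed locus of codimension $2$ are $(ij)$ and $(ij)\iota_i\iota_j$. Each of these loci is irreducible and gives transversal $A_1$ singularities. Hence there is one exceptional divisor for each conjugacy class of such elements. For $n=2$ the group $G$ is abelian, and there are two classes. For $n\geq3$, conjugation by $\iota_i\iota_l$ with $l\notin\{i,j\}$ exchanges the two types, and there is one class.
\end{proof}

\subsection{Intersection numbers}
Let $L$ be an ample line bundle on $\mathcal S$, and let $\lambda>0$ be its self-intersection on a fibre. In terms of the tautological bundles on $\mathcal S^{[n]}$, set
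\[
\delta=c_1(\cO^{[n]}),\qquad \alpha=c_1(L^{[n]})-\delta .
\]
We use the same letters for their pullbacks to $Y_n$. We write $[w^n]\Phi$ for the coefficient of $w^n$ in a power series $\Phi$.

\begin{lemma}\label{lem:numbers}
Put $a(t)=\lambda/2-(n-1)t^2$. Then
\[
\frac{1}{2\,(2n)!}\int_{Y_n}(\alpha+t\delta)^{2n}=[w^n]\Big(e^{a(t)w}\,e^{-t^2w/2}\,(1+t^2w)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $t$, so we may assume that $t$ is a positive integer. For any smooth projective complex surface $\Sigma$ with a line bundle $L$, define $\alpha$ and $\delta$ as above, and put
\[
\Phi_\Sigma(z)=\sum_{m\geq0}z^m\int_{\Sigma^{[m]}}\exp(\alpha+t\delta).
\]
The integrand is the multiplicative class $\exp(c_1)$ of the tautological bundle of $L\oplus\cO^{\oplus(t-1)}$. By \cite[Theorem 4.2]{EGL01}, $\log\Phi_\Sigma$ is a linear function of $L^2$, $L\cdot K_\Sigma$, $K_\Sigma^2$ and $c_2(\Sigma)$, whose coefficients are universal power series. These four numbers double under the \'etale cover $Z\to S$. Hence $\Phi_Z=\Phi_S^2$.

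Set $u=t^2$. The Fujiki relation on the hyperk\"ahler manifold $Z^{[m]}$ reads
\[
[z^m]\Phi_Z=\frac{(\lambda-(m-1)u)^m}{m!},
\]
since the pullback of $L$ has square $2\lambda$ and $q(\delta)=-2(m-1)$. The formula also holds for $m=0,1$. Now substitute $z=we^{uw}$. The change of variables in a residue gives, for every power series $\Phi$,
\begin{equation}\label{eq:lagrange}
[z^m]\Phi=[w^m]\big(\Phi\cdot(1+uw)\,e^{-muw}\big).
\end{equation}
Comparing coefficients, we find $\Phi_Z=e^{(\lambda+u)w}(1+uw)^{-1}$. Therefore
\[
\Phi_S=e^{(\lambda+u)w/2}(1+uw)^{-1/2}.
\]
The lemma follows from \eqref{eq:lagrange} applied to $\Phi_S$, since $Y_n\to S^{[n]}$ has degree $2$.
\end{proof}

\begin{theorem}\label{thm:nofujiki}
There is no quadratic form $q$ on $\NS(Y_n)$, with values in a field of characteristic $0$, such that $D^{2n}=c\,q(D)^n$ for a constant $c$ and all $D\in\NS(Y_n)$.
\end{theorem}

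\begin{proof}
Let $I(t)=\int_{Y_n}(\alpha+t\delta)^{2n}$. We have $e^{-x/2}(1+x)^{1/2}=1-x^2/4+O(x^3)$. So Lemma \ref{lem:numbers} shows that $I(0)\neq0$ and
\begin{equation}\label{eq:expansion}
\frac{I(t)}{I(0)}=\Big(\frac{a(t)}{a(0)}\Big)^n-\frac{n(n-1)}{\lambda^2}\,t^4+O(t^6).
\end{equation}
Suppose that $q$ exists. Then $I(t)/I(0)=r(t)^n$, where $r(t)=q(\alpha+t\delta)/q(\alpha)$ is a polynomial of degree at most $2$ with $r(0)=1$. Taking $n$-th roots in \eqref{eq:expansion}, we get $r(t)\equiv a(t)/a(0)$ modulo $t^4$. Both sides have degree at most $2$, so they are equal. This contradicts \eqref{eq:expansion}, because $n(n-1)\neq0$.
\end{proof}

\begin{rem}
It follows that no quadratic form on $H^2_{\text{\'et}}(Y_n,\Q_\ell)$ satisfies \eqref{eq:fujiki}, for any odd prime $\ell$. By smooth proper base change, the same holds for every variety deformation equivalent to $Y_n$.
\end{rem}

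\section{Symplectic varieties in characteristic three}

In this section $k$ has characteristic $3$, and $n\geq2$ is prime to $3$. We reduce modulo $3$ the odd-dimensional Calabi--Yau manifolds that Oguiso and Schr\"oer \cite{OS11} obtained from bielliptic surfaces.

\begin{lemma}\label{lem:odd}
There is a simply connected smooth projective variety $V$ over $k$, of dimension $2n-1$, with a closed $1$-form $\theta$ and a closed $2$-form $\eta$ such that $\theta\wedge\eta^{[n-1]}$ vanishes nowhere.
\end{lemma}

\begin{proof}
Over a suitable complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$, choose elliptic curves $\mathcal E$ and $\mathcal F$ as follows. Let $\mathcal E$ be the canonical lift of an ordinary curve $E$. It has a section $\tau$ of order $3$ that is non-zero on the special fibre. Let $\mathcal F$ be a smooth model of the curve with $j=0$, and let $\rho$ be an automorphism of $\mathcal F$ of order $3$.

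The automorphism $(e,f)\mapsto(e+\tau,\rho f)$ generates a free action of $\Z/3$ on $\mathcal E\times\mathcal F$. Let $\mathcal T$ be the quotient. Its geometric generic fibre is a bielliptic surface, so it has $b_1=2$. On the special fibre, $\rho$ multiplies the invariant $1$-form by a cube root of unity, that is, by $1$. So the special fibre $T$ has a nowhere vanishing $2$-form, and $T^{[n]}$ is symplectic by Proposition \ref{prop:form}.

Let $\varphi\colon\mathcal E\to\mathcal B=\mathcal E/\langle\tau\rangle$ be the quotient map. The projection $\mathcal T\to\mathcal B$ and summation give a morphism $s\colon\mathcal T^{[n]}\to\mathcal B$. The curve $\mathcal E$ acts on $\mathcal T^{[n]}$ by translations, and
\[
s(e\cdot\xi)=s(\xi)+n\varphi(e).
\]
Put $\mathcal K=s^{-1}(0)$. The action map $\mathcal E\times\mathcal K\to\mathcal T^{[n]}$ is the base change along $s$ of the \'etale isogeny $n\varphi$. It is therefore finite \'etale, and $\mathcal K$ is smooth and projective over $R$.

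Let $\mathcal K^\circ$ be a connected component of $\mathcal K$. Its geometric fibres are connected, since $R$ is strictly henselian. Over $\C$, the fundamental group of the Hilbert scheme is abelian of rank $2$, by Section \ref{subsec:hilb}. It contains $\Z^2\times\pi_1(\mathcal K^\circ_\C)$, so $\pi_1(\mathcal K^\circ_\C)$ is finite. By specialization, the special fibre of $\mathcal K^\circ$ has finite fundamental group. Let $V$ be its universal cover.

The product $E\times V$ is \'etale over $T^{[n]}$, hence symplectic. By the K\"unneth formula its symplectic form is $dz\wedge\theta+\eta$, where $dz$ is an invariant form on $E$ and $\theta,\eta$ are forms on $V$. Closedness gives $d\theta=0$ and $d\eta=0$. The Pfaffian is $dz\wedge\theta\wedge\eta^{[n-1]}$, and it vanishes nowhere.
\end{proof}

\begin{theorem}\label{thm:three}
The variety $V\times V$ is simply connected and symplectic. It is not a product of irreducible symplectic varieties.
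\end{theorem}

\begin{proof}
A product of simply connected projective varieties is simply connected. With subscripts denoting pullbacks from the two factors, the form $\theta_1\wedge\theta_2+\eta_1+\eta_2$ is closed. Its Pfaffian is $\theta_1\wedge\theta_2\wedge\eta_1^{[n-1]}\wedge\eta_2^{[n-1]}$, so it is symplectic.

Suppose that $V\times V\simeq X_1\times\dots\times X_r$, with each $X_j$ irreducible symplectic. Since $V$ has trivial Albanese variety, $\Pic(V\times V)=\Pic V\oplus\Pic V$. The pullback of a very ample line bundle on $X_j$ is thus of the form $L_j\boxtimes L_j'$. Restricting to slices shows that $L_j$ and $L_j'$ are globally generated. Let $V\to A_j$ and $V\to B_j$ be the contractions defined by their section rings. The section ring of $L_j\boxtimes L'_j$ is the Segre product of these two rings. Hence $X_j\simeq A_j\times B_j$, and the projection to $X_j$ is the product of the two contractions. It follows that $V\simeq\prod_jA_j$.

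As $\dim V$ is odd, some factor $A=A_j$ has odd dimension. It is smooth and simply connected, with trivial canonical bundle, so $\dim A\geq3$. We claim that $H^0(A,\Omega^2_A)\neq0$. Write $V=A\times A'$ and
\[
\eta=\eta_A+\sum_i\beta_i\wedge\beta_i'+\eta_{A'},
\]
where $\eta_A$ and the $1$-forms $\beta_i$ come from $A$, and the other forms come from $A'$. If $A$ had no non-zero $2$-form, then $\eta_A=0$ and $\beta_i\wedge\beta_l=0$ for all $i,l$. At each point the $\beta_i$ would span at most a line, and the kernel of $\eta$ would have dimension at least $\dim A-1\geq2$. But this kernel has dimension $1$, since $\eta^{[n-1]}$ vanishes nowhere. This proves the claim.

The pullback of a non-zero $2$-form on $A$ is a non-zero $2$-form on $X_j=A\times B_j$. It is degenerate, because $\dim A$ is odd. This contradicts the assumption that $X_j$ is irreducible symplectic.
\end{proof}

\end{document}
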